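\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,total={6.5in,10in}]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{assumption}{Assumption}[section]
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\cR}{\mathcal R}
\newcommand{\cK}{\mathcal K}
\newcommand{\cV}{\mathcal V}
\newcommand{\cD}{\mathcal D}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fT}{\mathfrak T}
\newcommand{\rot}{\mathfrak R}
\newcommand{\dG}{d\Gamma}
\newcommand{\Sym}{\mathrm{Sym}}
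\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Lip}{Lip}

\title{The interacting Bistritzer--MacDonald model as a continuum limit\\ of many-electron twisted bilayer graphene}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Theories of the correlated phases of twisted bilayer graphene (TBG) start from the Bistritzer--MacDonald (BM) continuum model, with an electron--electron interaction added by hand. We derive this interacting model from a tight-binding Hamiltonian for all the $\pi$ electrons. The interaction is repulsive, has arbitrary strength, and is smooth and of finite range on the moir\'e scale. On every moir\'e torus, the many-body eigenvalues and time-dependent correlation functions converge as the twist angle tends to zero. The ground state energy per unit area converges uniformly in the size of the system, which yields the zero-temperature equation of state of incommensurate bilayers. No mean-field approximation or band projection is made, and the limit fixes the subtraction scheme for the Dirac sea. At weak coupling we recover the flat-band interacting Hamiltonian, together with an explicit exchange term due to the remote bands.
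\end{abstract}

\section{Introduction}
\subsection{Overview}
Two graphene sheets stacked at a small angle $\theta$ form a moir\'e pattern with on the order of $\theta^{-2}$ atoms per cell. The BM model \cite{BM} replaces these atoms by a periodic system of Dirac operators, and predicts nearly flat bands at $\theta\approx1^\circ$. For a single electron, the replacement was justified in \cite{WKML}, carried to the next order in \cite{QKLW}, and extended to relaxed bilayers in \cite{KLW}.

The interest of the material lies in its correlated phases. These are studied in the \emph{interacting} BM model, obtained by second quantizing the continuum model and adding an interaction. The single-particle theorems do not cover this step. A neutral bilayer has on the order of $\theta^{-2}$ electrons per moir\'e cell. Almost all of them lie far from the Dirac energy, where the continuum model is wrong, and the interaction couples each of them to the flat bands. In the continuum they become an infinite Dirac sea, and the model is not defined until one says how the sea is to be treated. Several inequivalent prescriptions, called subtraction schemes, are in use \cite{Faulstich,KWLS}.

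In this paper we start from the atomistic many-electron Hamiltonian and prove that it converges to an interacting BM model with a definite subtraction scheme.

\subsection{Main results}
Let $\eps=2\sin(\theta/2)$, and measure lengths and energies in moir\'e units. Our starting point is
\begin{equation}\label{eq:H}
\sum_{x,x',\,\mathrm{spin}}h_\eps(x,x')\,c^*_xc_{x'}-\mu\sum_x(n_x-1)+\frac12\sum_{x,x'}v(x-x')(n_x-1)(n_{x'}-1).
\end{equation}
Here $x$ runs over the carbon atoms, $h_\eps$ is the tight-binding Hamiltonian, $n_x$ counts the electrons at $x$, and the $-1$ is the ionic charge. The kinetic energy, the interlayer tunneling and the interaction all enter at order one. We prove the following.
\begin{enumerate}
\item The interacting BM Hamiltonian exists as a self-adjoint operator, with no cutoff on the bands. On a torus with any fixed number of moir\'e cells, the eigenvalues and the thermal correlation functions of \eqref{eq:H} converge to those of this operator (Theorem \ref{thm:torus}).
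\item The ground state energy per unit area converges \emph{uniformly in the volume}, at every chemical potential (Theorem \ref{thm:energy}). The continuum model therefore gives the equation of state of large flakes at all small twist angles, commensurate or not (Corollary \ref{cor:flakes}).
\item As the coupling tends to zero, the continuum model reduces to a flat-band Hamiltonian. In the chiral model, this Hamiltonian has a limit as $v$ tends to the gate-screened Coulomb potential (Theorem \ref{thm:flat}).
\end{enumerate}

The main restriction is that $v$ is smooth on the moir\'e scale. We do not treat the Coulomb singularity at fixed coupling. Theorem \ref{thm:flat} shows that it makes the Fermi velocity diverge logarithmically, so that the limit would not be of the same form.

The proofs combine three ingredients. First, the charge operator creates pairs from the sea with an amplitude that gains one inverse power of the energy. Together with the positivity of the interaction, this gives bounds that are uniform in $\eps$ and proportional to the volume, at any coupling. Second, the charge density of the lattice Fermi sea tends to zero, although it is a difference of terms of size $\eps^{-2}$. Third, the interaction is not bounded by the kinetic energy, so high-energy particles cannot simply be discarded in a large system. We remove them box by box, after reducing the density gradually near the edges of each box.

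\subsection{Structure of paper}
Section \ref{sec:TB} defines the atomistic model. Section \ref{sec:cont} defines the continuum model and states the theorems. Section \ref{sec:sym} records two symmetries, and Section \ref{sec:concl} lists what remains open. The proofs are in Appendix \ref{sec:proofs}.

\subsection{Related literature}
The rigorous derivations of the BM model known to us concern non-interacting electrons. They treat wave packets \cite{WKML,QKLW,KLW,BCMQ} or the density of states \cite{CM,QWM}. The stability of the Dirac cones of non-interacting incommensurate TBG is proved in \cite{JM}. Our monolayer model is that of \cite{QKLW} with real hopping. As in \cite{KLW}, we keep all Fourier modes of the interlayer hopping.

For interacting monolayer graphene, Giuliani--Mastropietro \cite{GM} construct the ground state for a weak short-range interaction, which is irrelevant at large scales. Hainzl--Lewin--Sparber \cite{HLS} treat the Coulomb interaction in the Hartree--Fock approximation, with a momentum cutoff. Our interaction survives in the limit and need not be small.

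The flat-band interacting Hamiltonian was developed in \cite{KV,Bultinck,BSRL}, and its ground states are analyzed rigorously in \cite{BLS,SRML,SZ}. These works take a continuum model as given. The logarithmic term in Theorem \ref{thm:flat} was found by Vafek--Kang \cite{VK} by a renormalization group calculation.

Several of our tools are standard: the doubling of Araki--Wyss \cite{AW}, estimates of $N_\tau$ type \cite{GJ,AFG}, localization of states in Fock space \cite{Lewin}, and localization in the particle number \cite{LS}.

\subsection{Notation}
\begin{itemize}
\item $\rot_\phi$ is the rotation by $\phi$, and $J=\rot_{\pi/2}$.
\item $\hat u(k)=\int e^{-ik\cdot x}u(x)\,dx$, $\av\lambda=(1+|\lambda|^2)^{1/2}$ and $\nu_+=\max(\nu,0)$.
\item $\|\cdot\|_p$ is the Schatten norm, and $A\lesssim B$ means $A\le CB$.
\item $c(\phi)$ is the annihilation operator, and $\dG(A)=\sum A_{mn}c_m^*c_n$.
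\end{itemize}

\section{Tight-binding models}\label{sec:TB}
\subsection{Monolayer}
Let $\cR$ be the lattice generated by $a_{1,2}=(\pm1/2,\sqrt3/2)$, with dual lattice $\cR^*$ and cell area $|\Gamma|$. The two sublattices have offsets with $\tau^A-\tau^B=(0,-1/\sqrt3)$, and $K=(4\pi/3,0)$. The hopping function $t$ is real, even, invariant under $\rot_{2\pi/3}$, and decays faster than any power. Its Bloch matrix is
\[
\tilde t^{\sigma\sigma'}(k)=\sum_{n\in\cR}e^{-ik\cdot(n+\tau^\sigma-\tau^{\sigma'})}\,t(n+\tau^\sigma-\tau^{\sigma'}).
\]
It satisfies $\tilde t^{AA}=\tilde t^{BB}$ and $\tilde t(-k)=\overline{\tilde t(k)}$. We choose $t(0)$ so that $\tilde t^{AA}(K)=0$. By \cite[Theorem 2.1]{QKLW}, there is $\alpha\in\C$ with
\begin{equation}\label{eq:cone}
\tilde t(K+k)=\mathsf L(k)+O(|k|^2),\qquad \mathsf L(k)=\begin{pmatrix}0&\alpha(k_1-ik_2)\\ \bar\alpha(k_1+ik_2)&0\end{pmatrix}.
\end{equation}
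\begin{assumption}\label{as:semi}
We have $\alpha\neq0$, and $\tilde t(k)$ has one positive and one negative eigenvalue for every $k\notin\pm K+\cR^*$.
\end{assumption}
This says that the monolayer is a semimetal. It holds for nearest-neighbor hopping and its small perturbations. It implies that both eigenvalues have modulus $\gtrsim\dist(k,\pm K+\cR^*)$.

\subsection{Bilayer}
Given matrices $M_1,M_2$ and a shift $\fd\in\R^2$, the atoms of layer $j$ and sublattice $\sigma$ are at the points $\eps M_j(n+\tau^\sigma+\delta_{j2}\fd)$, $n\in\cR$. The \emph{rigid} bilayer has $M_1=\rot_{-\theta/2}$ and $M_2=\rot_{\theta/2}$. Its moir\'e lattice is $J\cR$. Fix a large constant $C_0$.
\begin{definition}
A \emph{periodic bilayer} consists of $\eps>0$, $L\in3\mathbb N$, $\fd\in\R^2$ and matrices with
\[
\|M_j-1\|\le C_0\eps,\qquad M_2^{-\top}-M_1^{-\top}=\eps J,\qquad \tfrac L3J\cR\subset\eps M_1\cR .
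\]
The last inclusion then also holds for $M_2$. The atoms are regarded as sites on the torus $X=\R^2/LJ\cR$.
\end{definition}
\begin{example}\label{ex:approx}
If $\cot(\theta/2)=\sqrt3(2m+1)$ with $m\in\mathbb N$, the rigid bilayer is periodic for every $L\in3\mathbb N$. For arbitrary $\theta$ and $L$, let $P$ be a linear map of $\cR$ into itself that is closest to $\frac L{3\eps}\rot_{\theta/2}J$. Put $M_1^{-1}=\frac{3\eps}LPJ^{-1}$ and $M_2^{-1}=M_1^{-1}+\eps J^\top$. This periodic bilayer differs from the rigid one by a strain of size $O(\eps/L)$.
\end{example}
Let $\fh_\eps$ be the space of $\C^2$-valued functions on the sites, where $\C^2$ describes spin. The operator $h_\eps=h_\eps^0+W_\eps$ is real, symmetric and independent of spin. Its nonzero entries, which are to be summed over periodic images, are
\[
h^0_\eps(x,x')=\eps^{-1}t\big(M_j^{-1}(x-x')/\eps\big)\quad\text{in layer }j,\qquad W_\eps(x,x')=t_{\sigma\sigma'}\big((x-x')/\eps\big)
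\]
for $x$ in layer 1, sublattice $\sigma$, and $x'$ in layer 2, sublattice $\sigma'$, together with the transposed entries. Here $t_{AA}=t_{BB}=t_0$ and $t_{AB}=t_{BA}=t_1$ are fixed real Schwartz functions. Thus the ratio of interlayer to intralayer hopping is of order $\theta$, as it is at the magic angle.

\subsection{Many-electron Hamiltonian}
\begin{assumption}\label{as:v}
The interaction is $v(x)=\int u(x+r)u(r)\,dr$ for some real $u\in C_c^\infty(\R^2)$.
\end{assumption}
Equivalently, $\hat v=|\hat u|^2$. There is no condition on the size or the range of $u$, and any continuous even $\hat v\ge0$ is a locally uniform limit of such functions. In atomic units the interaction is $\eps v(\eps\,\cdot)$, which is the scaling that leaves the Coulomb potential invariant.

Let $f_r$ be the periodization of $u(\cdot-r)$, and put $\rho(f)=\sum_xf(x)(n_x-1)=\dG(f)-\frac12\Tr f$. On the torus, \eqref{eq:H} becomes
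\begin{equation}\label{eq:Heps}
\HH_\eps=\dG(h_\eps)-\mu\rho(1)+\frac12\int_X\rho(f_r)^2\,dr-E^{\rm ref}_\eps ,
\end{equation}
acting on the full Fock space over $\fh_\eps$. The constant is explicit. Fix smooth functions $a_\pm\geq0$ on $\R$ with
\[
a_+^2+a_-^2=1,\qquad a_-(\lambda)=a_+(-\lambda),\qquad a_-(\lambda)=0\text{ for }\lambda\ge1 .
\]
The \emph{reference state} is the quasi-free state with density matrix $a_-(h_\eps)^2$. We choose $E_\eps^{\rm ref}$ so that $\HH_\eps$ has expectation zero in it.

\section{Effective continuum model}\label{sec:cont}
\subsection{The interacting BM Hamiltonian}
Let $\fh=L^2(X;\C^{16})$, with components labeled by valley, layer, sublattice and spin. The BM operator is $h=(h_+\oplus\overline{h_+})\otimes1_{\C^2}$, where
\begin{equation}\label{eq:BM}
\begin{gathered}
h_+=\begin{pmatrix}\mathsf L(-i\nabla)&\fT(x)\\ \fT(x)^*&\mathsf L(-i\nabla)\end{pmatrix},\\
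\fT^{\sigma\sigma'}(x)=\frac1{|\Gamma|}\sum_{G\in\cR^*}\hat t_{\sigma\sigma'}(K+G)\,e^{iG\cdot(\tau^\sigma-\tau^{\sigma'}-\fd)}e^{iJ(K+G)\cdot x}.
\end{gathered}
\end{equation}
We write $h=h^0+W$ for its intralayer and interlayer parts. The model of \cite{BM} corresponds to radial $t_0,t_1$ for which only the three terms with $|K+G|=|K|$ survive. The \emph{chiral} model \cite{TKV} has $t_0=0$.

For $\Lambda\ge0$ put $\Pi=1\{|h|\le\Lambda\}$ and $\Theta=(1-\Pi)\sgn h$. On the Fock space over $\Pi\fh$, define
\begin{equation}\label{eq:trunc}
\begin{gathered}
\HH^\Lambda=\dG(\Pi h\Pi)-\mu\rho_\Pi(1)+\frac12\int_X\rho_\Pi(f_r)^2\,dr+\frac12\dG(\Sigma)-E^{\rm ref},\\
\rho_\Pi(f)=\dG(\Pi f\Pi)-\tfrac12\Tr\Pi f\Pi,\qquad\Sigma=\int_X\Pi f_r\Theta f_r\Pi\,dr .
\end{gathered}
\end{equation}
Again $E^{\rm ref}$ makes the expectation in the quasi-free state $\Pi a_-(h)^2$ vanish. The charge is measured from half filling of the retained bands, which is known as the average scheme. The operator $\Sigma$ is the exchange potential of all the other bands.

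Embed the Fock space for $\Lambda$ in the one for $\Lambda'>\Lambda\ge1$ by filling the new negative modes and leaving the new positive modes empty. Let $\Pi_1$ project onto the new modes. Under this embedding $\rho_{\Pi'}(f)^2$ compresses to
\[
\big(\rho_\Pi(f)-\tfrac12\Tr f\Pi_1\sgn h\big)^2+\dG\big(\Pi f\Pi_1(\sgn h)f\Pi\big)+\text{const}.
\]
The trace vanishes by Proposition \ref{prop:ph}, so $\HH^{\Lambda'}$ compresses to $\HH^\Lambda$. Hence \eqref{eq:trunc} defines one quadratic form on the union $\cD$ of these spaces. The completion of $\cD$ is the Fock space over the Dirac sea.

\subsection{Convergence of the many-body problem}
Let $e_{j,\sigma,p}$ be the normalized restriction of $e^{ip\cdot x}$ to the sites of layer $j$ and sublattice $\sigma$. The points $K_j=\eps^{-1}M_j^{-\top}K$ belong to the dual lattice $X^*$ of the torus. Define $I:\fh\to\fh_\eps$ by sending $|X|^{-1/2}e^{ik\cdot x}$ in the component $(\pm,j,\sigma)$ to $e_{j,\sigma,\pm K_j+k}$ if $|k|\le\eps^{-1/2}$, and to zero otherwise. For small $\eps$ this is a partial isometry. It turns an envelope into the corresponding wave packet.

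Assumptions \ref{as:semi} and \ref{as:v} are in force from now on, and $\mu\in\R$ is fixed.

\begin{theorem}\label{thm:torus}
Fix $L$ and $\fd$. The form \eqref{eq:trunc} on $\cD$ is bounded below and closable. Its closure defines a self-adjoint operator $\HH$ with $\Tr e^{-\beta\HH}<\infty$ for all $\beta>0$. Along any sequence of periodic bilayers with $\eps\to0$, the following hold.
\begin{enumerate}
\item For every $n$, the $n$th eigenvalue of $\HH_\eps$, counted with multiplicity, converges to the $n$th eigenvalue of $\HH$.
\item For $\beta>0$, $\phi_1,\dots,\phi_k\in\fh$ and $s_1,\dots,s_k\in\R$,
\[
\Tr\Big[e^{-\beta\HH_\eps}\prod_{i=1}^ke^{is_i\HH_\eps}c^\#(I\phi_i)e^{-is_i\HH_\eps}\Big]\longrightarrow\Tr\Big[e^{-\beta\HH}\prod_{i=1}^ke^{is_i\HH}c^\#(\phi_i)e^{-is_i\HH}\Big],
\]
where each $c^\#$ is $c$ or $c^*$. The case $k=0$ is included.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:energy}
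For every $\delta>0$ there is $\eps_0>0$ such that every periodic bilayer with $\eps<\eps_0$, whatever its size $L$, satisfies
\[
\big|\inf\spec\HH_\eps-\inf\spec\HH\big|\le\delta\,|X| .
\]
\end{theorem}

The uniformity in $L$ lets us take the thermodynamic limit first. Consider the rigid bilayer with arbitrary $\theta$ and $\fd$. Let $\mathcal E_{\theta,R}(\mu)$ be the lowest eigenvalue of \eqref{eq:H} on the atoms in the parallelogram $\Omega_R$ spanned by $RJa_1$ and $RJa_2$, with open boundary.

\begin{corollary}\label{cor:flakes}
The limit $p(\mu)=\lim_{L\to\infty}|X|^{-1}\big(\inf\spec\HH|_{\mu}-\inf\spec\HH|_{\mu=0}\big)$ exists, and
\[
\lim_{\theta\to0}\ \limsup_{R\to\infty}\ \Big|\frac{\mathcal E_{\theta,R}(\mu)-\mathcal E_{\theta,R}(0)}{|\Omega_R|}-p(\mu)\Big|=0 .
\]
Wherever the concave function $p$ is differentiable, the excess electron density of every ground state of the flake tends to $-p'(\mu)$ in the same iterated limit.
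\end{corollary}

\subsection{The flat-band limit}
Let $\HH(g)$ be the operator $\HH$ with $(v,\mu)$ replaced by $(gv,g\mu)$. Let $\HH_{\rm flat}$ be \eqref{eq:trunc} with $\Lambda=0$ and without the constant. Thus $\Pi$ projects onto $\ker h$, and
\begin{equation}\label{eq:flat}
\HH_{\rm flat}=\frac1{2|X|}\sum_{q\in X^*}\hat v(q)\,\rho_\Pi(e^{iq\cdot x})\rho_\Pi(e^{-iq\cdot x})+\frac12\dG(\Sigma)-\mu\rho_\Pi(1).
\end{equation}
The case of interest is a magic angle of the chiral model, which exists by \cite{WL}. There $\ker h$ consists of the flat bands.

The gate-screened Coulomb potential has $\hat v_C(q)=2\pi e^2\tanh(d|q|)/|q|$. Let $v_m$ be radial interactions as in Assumption \ref{as:v}, with $\hat v_m\lesssim\av q^{-1}$ uniformly in $m$ and $\hat v_m\to\hat v_C$ pointwise. Such a sequence is obtained by cutting off and mollifying the inverse Fourier transform of $\hat v_C^{1/2}$. Let $h_{\rm ch}$ be the operator $h$ with $t_0$ set to zero.

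\begin{theorem}\label{thm:flat}
Fix $L$ and $\fd$.
\begin{enumerate}
\item Let $E_n(g)$ and $E_n^{\rm flat}$ be the eigenvalues of $\HH(g)$ and $\HH_{\rm flat}$. As $g\downarrow0$, the ratio $(E_n(g)-E_1(g))/g$ tends to $E^{\rm flat}_n-E_1^{\rm flat}$ if $n\le2^{\dim\ker h}$, and to $+\infty$ otherwise.
\item For any $\Lambda\geq0$, let $\Sigma_m$ be the exchange potential in \eqref{eq:trunc} for $v_m$. Then $\Sigma_m-\kappa_m\Pi h_{\rm ch}\Pi$ converges as $m\to\infty$, where
\[
\kappa_m=\frac1{2|\alpha||X|}\sum_{q\in X^*\setminus0}\frac{\hat v_m(q)}{|q|}\longrightarrow\infty .
\]
In the chiral model, $\HH_{\rm flat}$ converges as $m\to\infty$.
\end{enumerate}
\end{theorem}

\begin{remark}
Taking $\eps\to0$, then $g\to0$, then $m\to\infty$ leads from \eqref{eq:H} to \eqref{eq:flat} with the Coulomb potential $\hat v_C$. The first term of \eqref{eq:flat} is the Hamiltonian studied in \cite{BLS,SRML}. The derivation also produces $\frac12\dG(\Sigma)$, at the same order in $g$. Omitting it amounts to assuming that the hopping parameters already contain the exchange with the remote bands.
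\end{remark}
\begin{remark}
For a cutoff at momentum $m$ we have $\kappa_m/2\sim(e^2/4|\alpha|)\log m$. The divergent part of the exchange term multiplies $\alpha$ and $t_1$ by $1+\kappa_m/2$ and leaves $t_0$ unchanged. This is the first-order form of the flow toward the chiral model found in \cite{VK}.
\end{remark}

\section{Symmetries}\label{sec:sym}
The continuum model has a well-known particle-hole symmetry \cite{BSRL} that the lattice model lacks. We need the fact that it acts pointwise in space.

\begin{proposition}\label{prop:ph}
Let $f$ be a bounded real function on $X$, and let $\varphi$ be bounded, real and compactly supported. If $\varphi$ is odd, then $\Tr f\varphi(h)=0$. If $\varphi$ is even, then $\Tr fW\varphi(h)=0$. The same holds with $h$ replaced by $h^0+sW$.
\end{proposition}
\begin{proof}
Compose complex conjugation with the Pauli matrices $i\sigma_2$ on the layer index and $\sigma_1$ on the sublattice index. This antiunitary map commutes with $f$ and anticommutes with $h^0$. It anticommutes with $W$ because $\fT^{AA}=\fT^{BB}$ gives $\sigma_1\fT^\top\sigma_1=\fT$. Each trace is therefore minus its own conjugate. Each is also real, since $f$ and $fW$ are self-adjoint.
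\end{proof}

\begin{proposition}\label{prop:shift}
The spectrum of $\HH$ does not depend on $\fd$.
\end{proposition}
\begin{proof}
By \eqref{eq:BM}, $\fT_\fd(x)=e^{iK\cdot\fd}\fT_0(x-J\fd)$. So $\fd$ is removed by a translation and a constant phase on each layer and valley, as in \cite{QKLW}. Both preserve the interaction.
\end{proof}

\section{Conclusion}\label{sec:concl}
We have shown that the interacting BM model is the small-angle limit of atomistic many-electron TBG, for smooth finite-range repulsive interactions of any strength. The limit uses the average subtraction scheme applied to all bands, and after projection it leaves the exchange potential $\Sigma$.

Our theorems give no rate of convergence. The uniformity in the volume is proved only at zero temperature, and the flat-band limit is taken at fixed volume. The most important open problem is the unsmoothed Coulomb interaction at fixed coupling, which would require a non-perturbative treatment of the logarithmic divergence in Theorem \ref{thm:flat}.

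\appendix
\section{Proofs of main results}\label{sec:proofs}
When no subscript is written, the estimates below apply both to the lattice model, with $\eps$ small, and to the continuum model. Constants do not depend on the periodic bilayer or on the point $r\in X$, and limits as $\eps\to0$ are uniform in these data. The exception is Sections \ref{sec:pftorus} and \ref{sec:pfflat}, where $L$ is fixed. Lemmas \ref{lem:calc} and \ref{lem:conv} also hold for $h^0+sW$, uniformly in $s\in[0,1]$.

\subsection{Single-particle estimates}
Put $\varrho=\varrho_r=1+\dist(\cdot,r)$. An operator $A$ is \emph{quasi-local of size $\delta$} if $\|\varrho_r^kA\varrho_r^{-k}\|\le C_k\delta$ for all $r$ and $k\in\R$. It is \emph{localized} (at $r$) of size $\delta$ if $\|\varrho^kA\varrho^k\|\le C_k\delta$ for all $k$. If no size is mentioned, $\delta=1$. A product of quasi-local and localized operators is localized.

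By Schur's test, $W$ is quasi-local. For Lipschitz $f$, the commutators $[h,f]$ and $[W_\eps,f]$ are quasi-local of sizes $\Lip f$ and $\eps\Lip f$. They are localized if $f$ is supported within a bounded distance of $r$.

Let $\Sym^m$ be the class of smooth $\varphi$ with $|\varphi^{(n)}(\lambda)|\le C_n\av\lambda^{m-n}$. Fix a smooth function $\omega(\lambda)\ge1$ equal to $|\lambda|$ for $|\lambda|\ge2$, and write $\omega=\omega(h)$. Let $R_z=(h-z)^{-1}$. Let $\vartheta_r$ be the periodization of $\vartheta(\cdot-r)$ for a fixed real $\vartheta\in C_c^\infty$ of integral one, so that $\int_X\vartheta_r\,dr=1$.

For compactly supported $\varphi\in\Sym^m$, the Helffer--Sj\"ostrand formula \cite[Chapter 2]{Davies} reads $\varphi(h)=\int R_z\,d\mathfrak m_\varphi(z)$. The measure is supported where $\operatorname{Re}z\in\operatorname{supp}\varphi$ and $|\operatorname{Im}z|\lesssim\av{\operatorname{Re}z}$. Its density is $O\big(\av z^{m-1}(|\operatorname{Im}z|/\av z)^n\big)$, where $n$ may be chosen freely. We may therefore \emph{omit powers of $\av z/|\operatorname{Im}z|$ from all resolvent bounds}. General $\varphi$ are reached by cutting off and taking strong limits.

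\begin{lemma}\label{lem:calc}
\begin{enumerate}
\item If $\varphi\in\Sym^0$, then $\varphi(h)$ is quasi-local, with bounds depending on finitely many seminorms of $\varphi$.
\item Let $\varphi\in\Sym^m$ with $m\ge0$ and $m+\nu_++\nu'_+<1$. Then $\omega^\nu[\varphi(h),f]\omega^{\nu'}$ is quasi-local of size $\Lip f$. It is localized if $f$ is supported within a bounded distance of $r$.
\item For $\Lambda\ge1$, $k\ge0$, $\nu>1$ and $\varphi$ in a bounded subset of $\Sym^0$ with support in $[-\Lambda,\Lambda]$,
\begin{gather*}
\|\varrho^{-2}1\{|h|\le\Lambda\}\|_2+\|\varrho^{-k-2}\varphi(h)\varrho^k\|_2\lesssim\Lambda,\\
\|\varrho^{-k-2}\omega^{-\nu}\varrho^k\|_2\lesssim1,\qquad\|\varrho^{-k-2}R_z\varrho^k\|_3\lesssim\av z^{-1/3}.
\end{gather*}
\end{enumerate}
\end{lemma}
\begin{proof}
For $0<\delta\le1$ put $\tilde\varrho=1+\delta\dist(\cdot,r)$. Schur's test gives $\|\tilde\varrho^kh\tilde\varrho^{-k}-h\|\le C_k\delta$. Take $\delta=\min(1,|\operatorname{Im}z|/2C_k)$ and use $\delta\varrho\le\tilde\varrho\le\varrho$. A Neumann series shows that $R_z$ is quasi-local of size $\av z^{-1}$. By the resolvent identity, $\varrho^kR_z\varrho^{-k}-R_z=O(\av z^{-2})$, and integration against $\mathfrak m_\varphi$ gives (1). By (1), $\omega^\nu R_z$ is quasi-local of size $\av z^{\nu_+-1}$. So (2) follows from $[\varphi(h),f]=-\int R_z[h,f]R_z\,d\mathfrak m_\varphi$.

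For (3), let $R^0=(h^0-i\Lambda)^{-1}$. The inequality $\Tr|AB|^4\le\Tr A^4B^4$ for $A,B\geq0$ \cite{Araki} and Assumption \ref{as:semi} give
\[
\|\varrho^{-1}R^0\|_4^4\le\Tr\varrho^{-4}|R^0|^4\lesssim|X|^{-1}\sum_{k\in X^*}(|k|^2+\Lambda^2)^{-2}\lesssim\Lambda^{-2}.
\]
Both $h$ and $\varrho^{-1}h\varrho$ are bounded perturbations of $h^0$. For large $\Lambda$, therefore, $\varrho^{-1}R_{i\Lambda}$ and $\varrho^{-2}R_{i\Lambda}\varrho$ have $4$-norm $O(\Lambda^{-1/2})$. Hence $\|\varrho^{-2}R_{i\Lambda}^2\|_2\lesssim\Lambda^{-1}$, which gives the first bound. For the second, use (1) and
\[
\|\varrho^{-k-2}\varphi(h)\varrho^k\|_2^2=\Tr\big(\varrho^{2k+2}\bar\varphi(h)\varrho^{-2k-2}\big)\big(\varrho^{-2}\varphi(h)\varrho^{-2}\big)\lesssim\Lambda^2 .
\]
The last two bounds follow by a dyadic decomposition in energy. The piece at energy $2^j$ contributes $2^{j(1-\nu)}$ to the first of them. It contributes $2^{2j/3}(2^j+\av z)^{-1}$ to the second, by $\|\cdot\|_3\le\|\cdot\|_2^{2/3}\|\cdot\|^{1/3}$.
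\end{proof}

Distributing weights among the factors, we obtain two consequences.
\begin{enumerate}
\item[(a)] If $A$ is localized, then $\|A1\{|h|\le\Lambda\}\|_1\lesssim\Lambda^2$, and $\|A\varphi(h)\|_p\le C_{p,\varphi}$ for all $p>0$ and $\varphi\in C_c^\infty$.
\item[(b)] A product of one localized operator, $n\ge3$ resolvents at $z$ and some quasi-local operators has trace $O(\av z^{2-n})$.
\end{enumerate}

We say that $A$ has \emph{order $0$} if $\omega^\nu A\omega^{-\nu}$ is localized for all $|\nu|<1$. It has \emph{order $-1$} if $\omega^\nu A\omega^{\nu'}$ is localized for all $\nu,\nu'\in(-1,1)$ with $\nu+\nu'<1$. Sizes are defined as before. Lemma \ref{lem:calc}(2) shows that
\begin{equation}\label{eq:conj}
\omega^\nu\chi\omega^{-\nu}-\chi\ \text{ is quasi-local of size }\Lip\chi\qquad(|\nu|<1).
\end{equation}
Thus both classes are preserved under multiplication by bounded Lipschitz functions, by $\varphi(h)$ with $\varphi\in\Sym^0$, and by operators of order $0$. The functions $f_r$ and $\vartheta_r$ have order $0$. Their commutators with $a_\pm(h)$, and their products with $\varphi(h)$ for $\varphi\in C_c^\infty$, have order $-1$.

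\begin{lemma}\label{lem:conv}
Let $A_\eps$ and $A$ be the same polynomial in $W$, $f_r$, $\vartheta_r$ and functions of $h$ of class $\Sym^0$, formed on the lattice and in the continuum. Let $\zeta\in C_c^\infty(\R)$, $B_\eps=\zeta(h_\eps)A_\eps\zeta(h_\eps)$ and $B=\zeta(h)A\zeta(h)$. Then
\[
\|B_\eps-IBI^*\|+\|I^*B_\eps I-B\|\to0 .
\]
If $A_\eps$ and $A$ are localized, this holds in trace norm, and $\Tr B_\eps-\Tr B\to0$.
\end{lemma}
\begin{proof}
On the plane waves $e_{j,\sigma,K_j+k}$, the operator $h^0_\eps$ acts by the matrix
\[
\eps^{-1}\tilde t(K+\eps M_j^\top k)=\mathsf L(k)+O(\eps\av k^2).
\]
By Poisson summation and the identity $\eps^{-1}(M_2^{-\top}-M_1^{-\top})=J$,
\[
W_\eps e_{2,\sigma',K_2+k}=\frac{1+O(\eps)}{|\Gamma|}\sum_{\sigma,G}\hat t_{\sigma\sigma'}\big(M_2^{-\top}(K+G)+\eps k\big)e^{iG\cdot(\tau^\sigma-\tau^{\sigma'}-\fd)}\,e_{1,\sigma,K_1+k+J(K+G)} ,
\]
where the prefactor is a constant. The action on layer 1 is similar, and the other valley is the complex conjugate.

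Each $G$ gives a weighted shift in $k$, whose weight differs from that in \eqref{eq:BM} by $O(\eps\av k\av G^{-4})$. The cutoff in $I$ matters only if $|k|$ or $|G|$ is $\gtrsim\eps^{-1/2}$. Multiplication by $f_r$ or $\vartheta_r$ is also a rapidly convergent sum of shifts. Hence
\begin{equation}\label{eq:inter}
\|(A_\eps I-IA)\av h^{-1}\|\to0
\end{equation}
for $A=h^0,W,f_r,\vartheta_r$. Since $W$ is bounded, Assumption \ref{as:semi} also gives
\[
\|(1-I^*I)\av h^{-1}\|+\|(1-II^*)\av{h_\eps}^{-1}\|\lesssim\eps^{1/2}.
\]
The resolvent identity and the Stone--Weierstrass theorem now give $\|\varphi(h_\eps)I-I\varphi(h)\|\to0$ for $\varphi\in C_0(\R)$. Applied to $\av\lambda^{-1}$ and $\varphi(\lambda)\av\lambda^{-1}$, this gives \eqref{eq:inter} for $A=\varphi(h)$ with $\varphi\in\Sym^0$.

The generators are uniformly bounded, and in the continuum they are bounded on $H^1$. So \eqref{eq:inter} passes to products, and the first claim follows. In the localized case $B_\eps$ and $B$ are bounded in $\|\cdot\|_{1/2}$ by (a), and we use $\|\cdot\|_1\le\|\cdot\|^{1/2}\|\cdot\|_{1/2}^{1/2}$.
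\end{proof}

The next lemma says that the lattice Fermi sea is asymptotically neutral. Put $\Phi=a_+^2-a_-^2$. This function is odd and equals $\sgn\lambda$ for $|\lambda|\ge1$.

\begin{lemma}\label{lem:neutral}
For $f=f_r$ or $f=\vartheta_r$, we have $\Tr f\Phi(h_\eps)\to0$.
\end{lemma}
\begin{proof}
Let $\Phi_1$ be smooth and odd, equal to $0$ on $[-\frac12,\frac12]$ and to $\sgn\lambda$ for $|\lambda|\ge1$. Put $\Phi_\Lambda=\Phi_1(\cdot/\Lambda)$. The function $\Phi-\Phi_\Lambda$ is odd with compact support. By Lemma \ref{lem:conv} and Proposition \ref{prop:ph}, $\Tr f(\Phi-\Phi_\Lambda)(h_\eps)\to0$. It suffices to show that $\limsup_{\eps\to0}|\Tr f\Phi_\Lambda(h_\eps)|\lesssim1/\Lambda$.

Write $h_s=h^0_\eps+sW_\eps$, with resolvent $R_s$. The diagonal entries of $\Phi_\Lambda(\tilde t(k)/\eps)$ both equal $\frac12\sum_\pm\Phi_\Lambda(\lambda_\pm/\eps)$, where $\lambda_\pm$ are the eigenvalues of $\tilde t(k)$. By Assumption \ref{as:semi}, this vanishes unless $k$ is within $O(\Lambda\eps)$ of a Dirac point. There $\lambda_++\lambda_-=O(\Lambda^2\eps^2)$ by \eqref{eq:cone}. Hence $\Tr f\Phi_\Lambda(h_0)=O(\Lambda^3\eps)$.

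Cut $\Phi_\Lambda$ off outside the spectrum, so that its measure $\mathfrak m$ is supported in $\Lambda/2\le|z|\lesssim1/\eps$. Its seminorms in $\Sym^0$ are uniformly bounded. Using $R_sf=fR_s-R_s[h_s,f]R_s$, we find
\[
\frac d{ds}\Tr f\Phi_\Lambda(h_s)=-\int\Tr(R_sfR_sW_\eps)\,d\mathfrak m=\Tr f\Phi_\Lambda'(h_s)W_\eps+\int\Tr\big(R_s[h_s,f]R_s^2W_\eps\big)\,d\mathfrak m .
\]
The function $\Phi'_\Lambda$ is even with compact support. So the first term tends to zero, by Lemma \ref{lem:conv} and Proposition \ref{prop:ph}.

In the second term write $[h_s,f]=[h_0,f]+s[W_\eps,f]$. By (b), the part with $[W_\eps,f]$ is $O(\eps\int\av z^{-1}|d\mathfrak m|)=O(\eps|\log\eps|)$. In the other part substitute $R_s=R_0-sR_0W_\eps R_s$. The term $R_0[h_0,f]R_0^2W_\eps$ exchanges the layers, so its trace is zero. All remaining terms contain at least four resolvents. They contribute $O(\int\av z^{-2}|d\mathfrak m|)=O(1/\Lambda)$.
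\end{proof}

\subsection{Fock space estimates}
The projection onto the Fermi sea is not a smooth function of $h$, so the lemmas above do not apply to it. We avoid it by adding a second, decoupled system.

Let $\fk=\fh\oplus\fh$ and $S=1\oplus(-1)$. Let $\mathcal F$ be the Fock space over $\fk$ whose vacuum has the first copy empty and the second copy filled. Define $V,V':\fk\to\fh$ by
\[
V=(a_+(h),a_-(h)),\qquad V'=(-a_-(h),a_+(h)).
\]
Together they form a unitary map. We identify the physical field with $c(V^*\phi)$, and call $c(V'^*\phi)$ the auxiliary field. The vacuum restricts to the reference state on the physical fields.

Give the auxiliary system the Hamiltonian $\HH_{\rm aux}=-\dG(h)+\text{const}$, with zero vacuum expectation. It is a free system with excitation energies $|\lambda|$, $\lambda\in\spec h$, and
\begin{equation}\label{eq:aux}
\inf\spec\HH_{\rm aux}=-\Tr\big(|h|\,a_-(|h|)^2\big).
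\end{equation}

Write $A=A^d+A^o$ for the parts of an operator on $\fk$ that commute and anticommute with $S$. Let $q(A)={:}\dG(A){:}$ be normal ordered with respect to the vacuum. For self-adjoint $A$,
\[
q(A)=D(A)+B(A)+B(A)^*,
\]
where $D(A)=q(A^d)$ conserves the number of excitations and $B(A)$ annihilates a particle and a hole. For $A=A^d$ put $N(A)=q(SA)$. Thus $N=N(1)$ is the number of excitations, and $H_0=N(\omega)\ge N$. Finally, put
\begin{equation}\label{eq:V}
\cV(A)={:}q(A)^2{:}=D^2-N\big((A^d)^2\big)+2B^*B+2(DB+B^*D)+BB+B^*B^* .
\end{equation}
These expressions are forms on the space $\mathcal Q$ of vectors with bounded $N$ and finite $H_0$.

Let $F_r=V^*f_rV$ and $T=V^*(h-\mu)V-V'^*hV'-\omega S$. The entries of $T$ are $\Sym^0$ functions of $h$, and the off-diagonal ones have compact support. Put $m_r=-\frac12\Tr f_r\Phi(h_\eps)$ on the lattice and $m_r=0$ in the continuum. For $\Omega\subset X$ define
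\begin{gather*}
H_\Omega=H_0+\int_\Omega U_r\,dr,\qquad U_r=q(Y_r)+\tfrac12\cV(F_r),\\
Y_r=\tfrac12(\vartheta_rT+T\vartheta_r)+m_rF_r+\tfrac12F_rSF_r .
\end{gather*}
On the lattice $\rho(f_r)=q(F_r)+m_r$, and Wick's theorem gives $q(F)^2=\cV(F)+q(FSF)+\text{const}$. Hence
\begin{equation}\label{eq:double}
\HH\otimes1+1\otimes\HH_{\rm aux}=H_X ,
\end{equation}
since both sides have zero vacuum expectation. In the continuum the same computation proves \eqref{eq:double} on each truncated space. There one uses $\rho_\Pi(f_r)=q(\Pi F_r\Pi)$, which holds by Proposition \ref{prop:ph}, and $V(1-\Pi)SV^*=\Theta$.

Call a self-adjoint $A$ \emph{admissible} of size $\delta$ if $A$ has order $0$ and $A^o$ has order $-1$, both with size $\delta$. The operator $F_r$ is admissible, because $a_+f_ra_-=f_ra_+a_-+[a_+,f_r]a_-$. So is $Y_r$, because $m_r$ is bounded by Lemma \ref{lem:neutral}. With $1_j=1\{2^j\le\omega<2^{j+1}\}$ and $y=\varrho^{-2}\omega^{1/8}$, define the local energy
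\[
\cK_r=\sum_{j\ge0}2^{j/2}N(1_jy^*y1_j).
\]

\begin{lemma}\label{lem:forms}
For every $\eta>0$,
\begin{equation}\label{eq:K}
\int_\Omega\cK_r\,dr\le\eta H_0+C_\eta|\Omega| .
\end{equation}
If $A,A'$ are admissible of sizes $\delta,\delta'$, then as forms
\begin{equation}\label{eq:basic}
\begin{gathered}
B(A)^*B(A)+N\big((A^d)^2\big)\lesssim\delta^2\cK_r,\qquad\pm D(A)\lesssim\delta\cK_r,\\
|\av{\psi,B(A)B(A')\psi}|\lesssim\delta\delta'\av{\psi,(\cK_r+1)\psi}.
\end{gathered}
\end{equation}
If $A$ has order $-1$, then also $D(A)^2\lesssim\delta^2\cK_r$.
\end{lemma}
\begin{proof}
Since $\int_X\varrho_r^{-4}dr\lesssim1$, the terms with $2^j\ge\Lambda$ contribute $O(\Lambda^{-1/4})H_0$ to \eqref{eq:K}. The others contribute at most $C_\Lambda|\Omega|$, by Lemma \ref{lem:calc}(3) and the Pauli principle $N(Z)\le\Tr Z$ for $Z\ge0$.

By Cauchy--Schwarz, $N(y^*y)\lesssim\cK_r$. Since $A$ is localized, $\pm A^d\lesssim\delta y^*y$ and $(A^d)^2\lesssim\delta^2y^*y$. This bounds $D(A)$ and $N((A^d)^2)$.

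Next write $A^o=A_1y$. Then $\|A_1\|_2\lesssim\delta$, because $A^o\omega^{15/16}$ is localized and $\|\varrho^{-4}\omega^{-17/16}\varrho^2\|_2\lesssim1$. For an orthonormal basis $e_n$ of the first copy, $B(A)=\sum_nc^*(A_1e_n)c(y^*e_n)$. Since $\|c^*(\phi)\|=\|\phi\|$, Cauchy--Schwarz gives
\begin{equation}\label{eq:Ntau}
\|B(A)\psi\|\le\|A^oy^{-1}\|_2\,\av{\psi,N(y^*y)\psi}^{1/2}.
\end{equation}
The same argument, applied to particles and to holes, bounds $\|D(A)\psi\|$ when $A$ has order $-1$.

Finally let $B_j$ and $B_j'$ be the pair annihilation operators with kernels $A^o1_j$ and $A'^o1_j$. They all commute. Let $\|\psi\|=1$ and $\mathsf k=\av{\psi,\cK_r\psi}^{1/2}$. The proof of \eqref{eq:Ntau} gives $\|B_j\psi\|\lesssim\delta2^{-j/4}\mathsf k$. The anticommutation relations give $[B_{\le j},B_{\le j}^*]\le\|A^o1_{\le j}\|_2^2\lesssim\delta^22^{j/4}$. Hence $\|B_{\le j}^*\psi\|\lesssim\delta(\mathsf k+2^{j/8})$. Now
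\[
B(A)B(A')=\sum_j\big(B_{\le j}B_j'+B'_{<j}B_j\big)
\]
has expectation of modulus $\lesssim\delta\delta'\sum_j2^{-j/4}(\mathsf k+2^{j/8})\mathsf k\lesssim\delta\delta'(\mathsf k^2+1)$.
\end{proof}

Insert these bounds in \eqref{eq:V}, and apply Cauchy--Schwarz to the terms $DB$. For admissible $A$ we get
\begin{equation}\label{eq:two}
\tfrac12D(A)^2-C(\cK_r+1)\le\cV(A)\le\tfrac32D(A)^2+C(\cK_r+1).
\end{equation}
If $A'$ is admissible of size $\delta\le1$, we get in the same way
\begin{equation}\label{eq:lip}
\pm\big(\cV(A+A')-\cV(A)\big)\lesssim\delta\big(D(A)^2+\cK_r+1\big)+\delta^{-1}D(A')^2 .
\end{equation}
The last term may be dropped if $A'$ has order $-1$.

Put $D_r=D(F_r)$ and $G_\Omega=H_0+\int_\Omega D_r^2\,dr+|\Omega|+1$. Then \eqref{eq:K} and \eqref{eq:two} give the basic stability estimate
\begin{equation}\label{eq:stab}
C^{-1}G_\Omega\le H_\Omega+C(|\Omega|+1)\le C'G_\Omega .
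\end{equation}
The form $G_\Omega$ is closed on its maximal domain and commutes with $N$. Cutting off first $N$ and then the energy of the modes shows that the vectors involving finitely many modes form a core. So $H_\Omega$ is closable, with the same domain and core. Let $E(\Omega)$ be its infimum. The vacuum shows that $E(\Omega)\le0$, and \eqref{eq:stab} gives $E(\Omega)\gtrsim-(|\Omega|+1)$.

\subsection{Theorem \ref{thm:torus}}\label{sec:pftorus}
Restricting \eqref{eq:double} to a ground state of the auxiliary system shows that \eqref{eq:trunc} is bounded below and closable. A tensor product of form cores is a form core, so \eqref{eq:double} holds for the closures. By Lemma \ref{lem:calc}(3), the eigenvalues of $h$ and of $h_\eps$, ordered by modulus, satisfy $|\lambda_n|\ge c\sqrt n-C$. With \eqref{eq:stab} and min-max, this gives $\Tr e^{-\beta H_X}<\infty$, with tails that are small uniformly in $\eps$.

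By Lemma \ref{lem:conv}, the eigenvalues of $h_\eps$ converge with multiplicity. It suffices to prove the theorem along a subsequence of any given sequence. We may therefore choose orthonormal eigenbases with $\lambda^\eps_n\to\lambda_n$ and $I^*e_n^\eps\to e_n$. Identifying $e^\eps_n$ with $e_n$ makes the lattice Fock space a subspace of $\mathcal F$. We set $H_X^\eps=+\infty$ outside this subspace. The matrix elements of $F_r^\eps$ and $Y_r^\eps$ converge, by Lemmas \ref{lem:conv} and \ref{lem:neutral}. Their columns converge in $\ell^2$, because these operators have order $0$.

Let $P_n$ be the finite-rank projection onto the vectors in which only the first $n$ modes of each copy are excited. We have $1-P_n\lesssim n^{-1/2}H_0$ and $\cK_r\lesssim N(\omega^{3/4})\le\eta H_0+C_\eta$. Therefore
\begin{equation}\label{eq:tail}
(1-P_n)\big(N(\omega^{3/4})+1\big)\le o(1)\,(H_0+1)\qquad(n\to\infty),
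\end{equation}
uniformly in $\eps$. We now check three properties.

\emph{Compactness.} A bounded sequence $\psi_\eps$ with $H^\eps_X(\psi_\eps)$ bounded has a convergent subsequence, by \eqref{eq:stab} and \eqref{eq:tail}.

\emph{Upper bound.} If $\psi\in\operatorname{Ran}P_n$, then $H_X^\eps(\psi)\to H_X(\psi)$. Indeed, the form is normal ordered, so only finitely many matrix elements enter. These vectors form a core.

\emph{Lower bound.} Let $\psi_\eps\to\psi$ with $H^\eps_X(\psi_\eps)$ bounded. By \eqref{eq:basic} and \eqref{eq:tail}, all terms of $U_r$ other than $D^2$ and $DB+B^*D$ converge, and $B(F^\eps_r)\psi_\eps\to B(F_r)\psi$ in $L^2(X;\mathcal F)$. The functions $r\mapsto D^\eps_r\psi_\eps$ are bounded in that space. Testing against $\operatorname{Ran}P_n$ shows that they converge weakly to $D_r\psi$. So the terms $DB+B^*D$ converge as well. The terms $H_0$ and $\int D_r^2$ are lower semicontinuous. Hence $\liminf H_X^\eps(\psi_\eps)\ge H_X(\psi)$.

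These properties say that the forms converge in the sense of Mosco and are asymptotically compact. This implies convergence of the eigenvalues and of the spectral projections \cite{Mosco}. It follows that $e^{-\beta H_X^\eps}\to e^{-\beta H_X}$ in trace norm and that the unitary groups converge strongly. Also $c(V_\eps^*I\phi)\to c(V^*\phi)$ in norm. So the traces in part 2 converge, with $H_X$ in place of $\HH$.

By \eqref{eq:double}, each of these traces is the physical one multiplied by $\Tr e^{-\beta\HH_{\rm aux}}$. This factor equals $e^{-\beta\inf\spec\HH_{\rm aux}}\prod_n(1+e^{-\beta|\lambda_n|})$, and it converges to a positive limit. This proves part 2. Part 1 follows from the case $k=0$, by the continuity theorem for Laplace transforms. \qed

\subsection{Theorem \ref{thm:energy} and Corollary \ref{cor:flakes}}
We compare the two models on bounded regions, and then show that the energy is almost additive over such regions. We write $\varpi(A)$ for the expectation of $A$ in a state $\varpi$.

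We use the localization of states \cite{Lewin}. Let $Z:\fk_1\to\fk_2$ be a contraction that commutes with $S$, and let $\varpi$ be a state on the Fock space over $\fk_1$. Second quantize the isometry $\phi\mapsto Z\phi\oplus(1-Z^*Z)^{1/2}\phi$ and trace out the second factor. The resulting state $\varpi_Z$ over $\fk_2$ satisfies
\begin{equation}\label{eq:loc}
\varpi_Z(q(A))=\varpi(q(Z^*AZ)),\qquad\varpi_Z(\cV(A))=\varpi(\cV(Z^*AZ)).
\end{equation}
This operation preserves a bound $N\le n$, and it preserves the property of being even, that is, of commuting with $(-1)^N$.

\begin{lemma}\label{lem:number}
There is $C_1$ such that for $n\ge C_1(|\Omega|+1)$ there is an even state $\varpi$ with
\[
N\le n,\qquad\varpi(H_\Omega)\le E(\Omega)+C(|\Omega|+1)n^{-2},\qquad\varpi(G_\Omega)\lesssim|\Omega|+1 .
\]
\end{lemma}
\begin{proof}
The form $H_\Omega$ changes $N$ by $0$, $\pm2$ or $\pm4$. Take a normalized $\psi\in\mathcal Q$ of definite parity with $H_\Omega(\psi)\le E(\Omega)+n^{-2}$. Then $G_\Omega(\psi)\lesssim|\Omega|+1$ by \eqref{eq:stab}. Choose $\chi_1^2+\chi_2^2=1$ with $\Lip\chi_i\lesssim1/n$, where $\chi_1=1$ on $[0,n/2]$ and $\chi_1=0$ on $[n,\infty)$. If $\psi_j$ is the component with $N=j$, then
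\[
\sum_iH_\Omega(\chi_i(N)\psi)-H_\Omega(\psi)=-\frac12\sum_i\sum_{0<|j-k|\le4}(\chi_i(j)-\chi_i(k))^2H_\Omega(\psi_j,\psi_k).
\]
By \eqref{eq:stab} and Cauchy--Schwarz, the right side is $O(n^{-2})G_\Omega(\psi)$. Since $H_\Omega-E(\Omega)\geq0$, the term $i=2$ can be discarded. Since $N\le H_0$, Markov's inequality gives $\|\chi_1(N)\psi\|^2\ge1/2$ if $C_1$ is large. Normalize $\chi_1(N)\psi$.
\end{proof}

\begin{lemma}\label{lem:transfer}
As $\eps\to0$, the lattice and continuum values of $E(\Omega)$ differ by $o(1)$, uniformly over all $\Omega$ of area at most a fixed constant.
\end{lemma}
\begin{proof}
Label the two models $1$ and $2$, in either order. Let $\zeta_j=\zeta(h_j/\Lambda)$, where $\zeta\in C_c^\infty$ equals $1$ near $0$ and $0\le\zeta\le1$. Put $Z=\zeta_2I\zeta_1$, with $I^*$ in place of $I$ if model 1 is the lattice. Take the state $\varpi$ of Lemma \ref{lem:number} for model 1, and use $\varpi_Z$ as a trial state for model 2.

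By Lemma \ref{lem:conv}, $Z^*\omega_2Z\le\omega_1+o(1)$ as $\eps\to0$ at fixed $\Lambda$. Let $A$ be $F_r$ or $Y_r$. By Lemmas \ref{lem:conv} and \ref{lem:neutral}, $Z^*A_2Z-\zeta_1^2A_1\zeta_1^2\to0$ in trace norm. Since $A_1$ is admissible, $\omega^{1/2}A_1\omega^{-1/2}$ is bounded, and $\omega^{1/32}A_1^o\omega^{-1/8}$ and $A_1^o\omega^{-3/32}$ have bounded Hilbert--Schmidt norms. So $A'=Z^*A_2Z-A_1$ satisfies
\[
\delta:=\|A'^d\omega^{-1/2}\|+\|A'^o\omega^{-1/8}\|_2\lesssim\Lambda^{-1/32}+o(1).
\]

On $N\le n$, Cauchy--Schwarz gives $D(A')^2\le nN((A'^d)^2)\le n\delta^2H_0$, while $D(A_1)^2\lesssim n^2$. The bounds on $B$ in Lemma \ref{lem:forms} remain valid with $y=\omega^{1/8}$. In that case the size is $\|A^o\omega^{-1/8}\|_2$, and $\cK_r$ is replaced by $H_0$. By \eqref{eq:V} and \eqref{eq:loc},
\[
E_2(\Omega)\le\varpi_Z(H_{\Omega,2})\le E_1(\Omega)+Cn^{-2}+C_n\big(\Lambda^{-1/32}+o(1)\big).
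\]
Let $\eps\to0$, then $\Lambda\to\infty$, then $n\to\infty$.
\end{proof}

For $L\ge\ell$, cut $X$ into $\lfloor L/\ell\rfloor^2$ congruent parallelograms $Q_i$, whose sides are comparable to $\ell$. Put $w=\ell^{9/10}$. Let $Q_i'$ be the set of points of $Q_i$ at distance at least $3w$ from its boundary.

\begin{lemma}\label{lem:add}
As $\ell\to\infty$, we have $E(X)=\sum_iE(Q_i')+o(1)|X|$. The error is uniform in $L\ge\ell$ and $\eps$, and the same holds in the continuum.
\end{lemma}
\begin{proof}
We use cutoffs $\chi_i$ and $\chi_i'$, supported in $Q_i$, with values in $[0,1]$ and Lipschitz constants $O(1/w)$. As the distance to $\partial Q_i$ increases, $\chi_i$ rises from $0$ to $1$ between $w$ and $2w$, and $\chi_i'$ does so between $3w$ and $4w$. Write $A^\chi=\chi A\chi$. For any $0\le\chi\le1$ with $\Lip\chi\lesssim1/w$, Lemma \ref{lem:calc}(2) and \eqref{eq:conj} give the following.
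\begin{itemize}
\item[(i)] $F_r^\chi-V^*\chi^2f_rV=[\chi,V^*]f_rV\chi+V^*\chi f_r[V,\chi]$ has order $-1$ and size $1/w$.
\item[(ii)] For $A=F_r$ or $Y_r$, the operator $A^\chi-\chi(r)^2A$ is admissible of size $1/w$.
\item[(iii)] $\omega^\chi\le(1+C/w)\omega$ and $\sum_i\omega^{\chi_i}\le(1+C/w)\omega$.
\end{itemize}
The first bound in (iii) follows from $\|[\omega^{1/2},\chi]\|\lesssim1/w$. For the second, apply this to $\sum_i\pm\chi_i$ and average over the signs. We assume that $w$ exceeds the radius of the support of $u$.

\medskip
\textbf{I. Lower bound.} Let $\varpi$ be a state in $\mathcal Q$ with $\varpi(H_X)\le E(X)+1$, so that $\varpi(G_X)\lesssim|X|$. For $r\in Q_i'$ we have $\chi_i(r)=1$ and $\chi_if_r=f_r$. By (i), (ii) and \eqref{eq:lip},
\[
\varpi_{\chi_i}(U_r)\le\varpi(U_r)+Cw^{-1}\varpi(D_r^2+\cK_r+1).
\]
The complement of $\bigcup Q_i'$ has area $O(w/\ell)|X|$, and $U_r\ge-C(\cK_r+1)$ everywhere. By (iii) and \eqref{eq:K},
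\[
\sum_iE(Q_i')\le\sum_i\varpi_{\chi_i}(H_{Q_i'})\le\varpi(H_X)+C\big(w^{-1}+\eta+C_\eta w/\ell\big)|X| .
\]
Let $\ell\to\infty$ and then $\eta\to0$.

\medskip
\textbf{II. Confining a state to a box.} Let $\pi_i$ be the state of Lemma \ref{lem:number} for $Q_i'$, with $n$ comparable to $\ell^2$. Put $\chi=\chi_i'$ and $\varpi_i=(\pi_i)_\chi$. This state has no excitations outside $Q_i'$. We claim that
\begin{equation}\label{eq:thin}
\varpi_i(H_{Q_i})\le E(Q_i')+o(\ell^2).
\end{equation}
Let $A_r=F_r^\chi-\chi(r)^2F_r$. By (ii) and \eqref{eq:lip} with $\delta=\ell^{-1/10}$,
\[
\varpi_i(U_r)\le\pi_i\Big(\chi(r)^2q(Y_r)+\tfrac12\chi(r)^4\cV(F_r)+C\delta\big(\chi(r)^4D_r^2+\cK_r+1\big)+C\delta^{-1}D(A_r)^2\Big).
\]
The first two terms vanish for $r\notin Q_i'$, and their sum is $U_r$ where $\chi(r)=1$. On the remaining strip, whose area is $O(\ell w)$, their sum is at most $U_r+C(\cK_r+1)$ by \eqref{eq:basic} and \eqref{eq:two}. By \eqref{eq:K}, the integral of this excess is $o(\ell^2)$. The third term integrates to $O(\delta\ell^2)$.

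For the last term, split $A_r^d=A_r^d1\{\omega\le\Lambda\}+A_r^d1\{\omega>\Lambda\}$. The first part has trace norm $O(\Lambda^2/w)$, by (a). This bounds its second quantization, by the Pauli principle. For the second part use Cauchy--Schwarz on $N\le n$, together with $\int_X(A_r^d)^2dr\lesssim w^{-2}$. With $\Lambda=\ell^{2/5}$ we obtain
\[
\int_{Q_i}\pi_i\big(D(A_r)^2\big)\,dr\lesssim w^{-2}\big(\Lambda^4\ell^2+n\,\pi_i(H_0)/\Lambda\big)\lesssim\ell^{9/5}.
\]
So the last term contributes $O(\ell^{19/10})$. Together with (iii), this proves \eqref{eq:thin}.

\medskip
\textbf{III. Upper bound.} The states $\varpi_i$ are even and live on the disjoint sets $Q'_i$. Let $\varpi$ be their product, with the vacuum elsewhere. Then $\varpi(H_0)=\sum_i\varpi_i(H_0)$. With $\chi=\sum_i\chi_i$ we have $\varpi_\chi=\varpi$ and $\varpi_{\chi_i}=\varpi_i$.

For $r\in Q_i$ we have $\chi f_r=\chi_if_r$ and $\chi(r)=\chi_i(r)$. By (i), (ii) and \eqref{eq:lip},
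\[
|\varpi(U_r)-\varpi_i(U_r)|\lesssim w^{-1}\varpi\big(D(F_r^\chi)^2+\cK_r+1\big)\lesssim w^{-1}\varpi\big(D_r^2+\cK_r+1\big).
\]
The second step uses \eqref{eq:two} twice and the identity $\varpi(\cV(F_r^\chi))=\varpi(\cV(F_r))$. Integrating and using \eqref{eq:stab},
\[
\varpi(H_X)\le\sum_i\varpi_i(H_{Q_i})+Cw^{-1}\big(\varpi(H_X)+C|X|\big).
\]
Absorb the term $Cw^{-1}\varpi(H_X)$ on the left and apply \eqref{eq:thin}. Since $\sum_iE(Q'_i)=O(|X|)$, we obtain $E(X)\le\sum_iE(Q_i')+o(1)|X|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:energy}]
Choose $\ell$ so large that the error in Lemma \ref{lem:add} is at most $\delta|X|/4$. If $L\ge\ell$, apply Lemma \ref{lem:transfer} to each $Q_i'$. If $L<\ell$, apply it to $X$. For small $\eps$, the two values of $E(X)$ then differ by at most $3\delta|X|/4$.

By \eqref{eq:double}, it remains to compare the auxiliary energies \eqref{eq:aux}. Each equals $-\int_X\Tr\vartheta_r\varphi(h)\,dr$, with $\varphi(\lambda)=|\lambda|a_-(|\lambda|)^2$ continuous and compactly supported. By (a), we may replace $\varphi$ by a smooth uniform approximation. Lemma \ref{lem:conv} then shows that the two energies differ by $o(1)|X|$.
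\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:flakes}]
By Lemma \ref{lem:neutral},
\[
E_\eps^{\rm ref}(\mu)-E_\eps^{\rm ref}(0)=\tfrac\mu2\Tr\Phi(h_\eps)=o(1)|X| .
\]
So the reference constant can be ignored in the differences considered here.

At fixed $\eps$, \eqref{eq:H} is a sum of bounded terms that decay rapidly with distance and depend continuously on the positions. Hence each of the following operations changes the ground state energy per unit area by $o(1)$ as $L\to\infty$: cutting a large region into translates of $\Omega_L$; replacing open by periodic boundary conditions on $\Omega_L$; and moving every atom by $o(1)$.

For the commensurate angles of Example \ref{ex:approx}, it follows that the lattice energy per unit area has a limit as $L\to\infty$. These angles accumulate at zero, so Theorem \ref{thm:energy} shows that $p(\mu)$ exists.

Now let $\theta$ be arbitrary. By Dirichlet's approximation theorem, there is a sequence $L\to\infty$ in $3\mathbb N$ along which $P-\frac L{3\eps}\rot_{\theta/2}J\to0$ in Example \ref{ex:approx}. Along it the strain is $o(\eps/L)$, so the atoms in $\Omega_L$ are within $o(1)$ of their rigid positions. Cut $\Omega_R$ into translates of $\Omega_L$. Up to a translation and a boundary layer, each piece is a rigid bilayer with some shift $\fd$. Replace it by the periodic bilayer with that shift, and apply Theorem \ref{thm:energy} and Proposition \ref{prop:shift}. Letting $R\to\infty$, then $L\to\infty$, then $\theta\to0$ proves the stated limit.

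Finally, the excess charge $Q$ of a ground state satisfies $\mathcal E_{\theta,R}(\mu+\delta)\le\mathcal E_{\theta,R}(\mu)-\delta Q$ for all real $\delta$. Divide by $|\Omega_R|$, take the iterated limit, and let $\delta\to0$ from both sides.
\end{proof}

\subsection{Theorem \ref{thm:flat}}\label{sec:pfflat}
\textbf{Part 1.} On $\cD$ we have $\HH(g)=(1-g)\HH(0)+g\HH(1)$. By \eqref{eq:stab}, $\HH(1)$ controls $\HH(0)$ up to constants, so this identity extends to the form domain of $\HH(1)$ for $0<g\le1$. Therefore
\[
g^{-1}\big(\HH(g)-(1-g)E_1(0)\big)=(g^{-1}-1)\big(\HH(0)-E_1(0)\big)+\HH(1).
\]
As $g\downarrow0$, these closed forms increase. Their limit is the restriction of $\HH(1)$ to the ground space of $\HH(0)$, and is $+\infty$ elsewhere. By the monotone convergence theorem for forms \cite{Simon}, the resolvents converge strongly. They decrease and are compact, so they converge in norm.

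The ground space of $\HH(0)$ is the Fock space over $\ker h$, with all negative modes filled and all positive modes empty. By the compression formula following \eqref{eq:trunc}, the restriction of $\HH(1)$ to it is $\HH_{\rm flat}$ plus a constant.

\medskip\noindent
\textbf{Part 2.} We have
\[
\Sigma_m=|X|^{-1}\sum_{q\in X^*}\hat v_m(q)\,\Pi e^{-iq\cdot x}\Theta e^{iq\cdot x}\Pi .
\]
The range of $\Pi$ consists of smooth functions, so $\Pi e^{iq\cdot x}\Pi$ decays rapidly in $q$. Replacing $\Theta$ by $\sgn h$ therefore changes $\Sigma_m$ by a convergent sequence. For the same reason, the first sum in \eqref{eq:flat} converges as $m\to\infty$.

For $q\ne0$ put $Q=|\alpha||q|$ and $A=e^{-iq\cdot x}he^{iq\cdot x}=Q\Xi+h$. Here $\Xi$ is a constant matrix with $\Xi^2=1$. It acts identically on the two layers and exchanges the sublattices, with entries proportional to $e^{\pm i\arg q}$. For real $x$,
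\[
\big|\sgn x-x+\tfrac12x(x^2-1)\big|\le(x^2-1)^2 .
\]
Apply this to $A/Q$. Since $A^2-Q^2=Q(\Xi h+h\Xi)+h^2$ is $O(Q)$ on the range of $\Pi$, we find
\[
\Pi(\sgn A)\Pi=\Pi\Big(\Xi+\frac{h-\Xi h\Xi}{2Q}\Big)\Pi+O(Q^{-2}).
\]
The operator $h-h_{\rm ch}$ commutes with $\Xi$, because $\fT^{AA}=\fT^{BB}$. So $h$ may be replaced by $h_{\rm ch}$ on the right.

Both $X^*$ and $\hat v_m$ are invariant under $\rot_{\pi/3}$. The entries of $\Xi h_{\rm ch}\Xi$ are proportional to $e^{\pm2i\arg q}$, so averaging over the six rotations of $q$ removes both $\Xi$ and $\Xi h_{\rm ch}\Xi$. What remains is
\[
\frac{\Pi h_{\rm ch}\Pi}{2|\alpha||q|}+O(|q|^{-2}).
\]
The first term sums to $\kappa_m\Pi h_{\rm ch}\Pi$. The sum of the remainders converges as $m\to\infty$ by dominated convergence, since $\sum_q\av q^{-3}<\infty$. Fatou's lemma gives $\kappa_m\to\infty$. Finally, in the chiral model with $\Lambda=0$ we have $\Pi h_{\rm ch}\Pi=\Pi h\Pi=0$, so $\HH_{\rm flat}$ converges. \qed

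\end{document}
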